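# Threshold Signaling for Congested Social Services: A Single-Crossing Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anunrojwong, Iyer, and Manshadi study a queue whose operator uses information to steer low-need users toward an outside option. Their central structural theorem says that every Pareto-efficient signaling mechanism is a threshold rule, with a threshold no larger than the one under full information. We give a short proof under the original hypotheses. A mechanism is compared with the threshold rule that serves low-need users at the same rate, or with full information if its rate exceeds the full-information rate. The two queue-length distributions cross only once, which yields a Pareto improvement that users still obey. Applied to mixtures, the same comparison shows that welfare is concave in throughput along the threshold rules. Their theorem on achieving the first-best then follows from the sign of one slope.

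## 1. Introduction

A social service that can neither charge its users nor turn them away can still choose what to tell them about the wait. Anunrojwong, Iyer, and Manshadi (2023), henceforth AIM, show that an efficient provider only needs to announce whether the queue is below a threshold. All of their welfare comparisons in the base model rest on this result.

The difficulty is that changing the recommendation in one state changes the whole steady state. This affects the welfare of two user types and the credibility of two recommendations. Can one comparison control all four quantities? We show that it can, once the probability of an empty system is held fixed.

### 1.1. Motivating Example

Let high-need and low-need users each arrive at rate $1/2$ to a unit-rate server, and let the utility of joining behind $n$ users be $3-n$. Without information, low-need users join with probability $1/2$ and both types have zero welfare. Now ask low-need users to join exactly when $n<2$. The two steady states begin as follows.

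| $n$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| No information | .250 | .188 | .141 | .105 | .079 | .059 |
| Threshold 2 | .250 | .250 | .250 | .125 | .063 | .031 |

The server is idle equally often, so users are served at the same rate. The threshold rule has more mass on states $1,2,3$ and less on every later state. Each type's welfare rises to $5/8$. A user who is asked to leave still expects three users ahead of her, so she gains nothing by joining. Our proof is this comparison in general form.

### 1.2. Overview of Our Work

Our main result is a new proof of the threshold theorem for signaling mechanisms and admission policies (AIM's Theorems 1 and 2, our Theorem 1). The whole argument is in Appendix A.

AIM's proof uses two constructions. The first perturbs a non-threshold distribution, checks feasibility, and computes the change in each objective and constraint. The second truncates and renormalizes a policy whose threshold is too large, and obtains stochastic dominance from an identity involving double sums. We instead name the dominating policy at the outset. It is feasible by definition, and one crossing lemma serves both cases.

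The direct comparison also shortens what follows. AIM's route to the first-best theorem (their Theorem 6) passes through Prohorov's theorem and separate calculations of the shapes of the welfare and obedience functions. Here the problem reduces to a compact interval, and the required shapes are consequences of the comparison itself (Proposition 2). We obtain the first-best theorem in full, with an explicit cutoff (Theorem 3). We also recover AIM's Theorems 3–5 when both types are present and welfare is finite (Theorem 2). No result of AIM is used in any proof. We do not revisit their quantitative welfare bounds or their model extensions.

### 1.3. Managerial Insights

The proof tells a provider how to improve an existing obedient mechanism using only its idle rate. If the server is idle less often than under full information, then revealing the queue length is a Pareto improvement. Otherwise, the threshold that reproduces the current idle rate is obedient and leaves neither type worse off.

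### 1.4. Related Work

*Information Design in Queues:* The model and the theorems reproved here are AIM's. The formulation in terms of steady-state distributions and the perturbation method come from Lingenbrink and Iyer (2019). Several of our ingredients are visible in AIM's proof. Their perturbation preserves the idle probability, the inequality they use to sign its effect is the monotonicity of our function $f_c$, and they compare large thresholds with full information. Our contribution is to replace the local argument by one global comparison and to derive the frontier from it. We know of no other proof of their theorems.

*Queue Design:* Che and Tercieux (2023) prove the optimality of cutoff policies for homogeneous users with linear waiting costs. Che (2026) sketches a short version, which writes a Lagrangian as the expectation of a decreasing function and then perturbs the distribution. He also proves the bound of Naor (1969) by comparing normalizing constants, much as we do in (7). Their designer can deny entry, so the recommendation to leave need not be credible there.

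*Admission Control:* It is classical that threshold policies trade off throughput and congestion optimally (Ma and Makowski 1987, Hordijk and Spieksma 1989), and we borrow the idea of fixing throughput from this literature. Blanc et al. (1992) treat one controlled and one uncontrolled arrival stream. Niño-Mora (2002) develops the view that successive thresholds yield diminishing returns. These models have no obedience constraints. That a single crossing implies stochastic dominance is also standard (Shaked and Shanthikumar 2007, Section 1.A), and we include its one-line proof.

## 2. Model

We work in AIM's base model. High-need ($\mathsf H$) and low-need ($\mathsf L$) users arrive at an unobservable first-come-first-serve queue with one exponential server of rate one. Their Poisson arrival rates satisfy
$$\lambda_{\mathsf H}\ge0,\qquad \lambda_{\mathsf L}>0,\qquad \lambda\triangleq\lambda_{\mathsf H}+\lambda_{\mathsf L}\le1.$$
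High-need users always join, while low-need users may leave and receive zero. A type-$i$ user who joins behind $n$ others receives $u_i(n)\in\mathbb R$.

**Assumption 1 (Utilities).** Each $u_i$ is strictly decreasing, with $u_i(0)>0$ and $\lim_{n\to\infty}u_i(n)<0$. The decrements $u_{\mathsf L}(n)-u_{\mathsf L}(n+1)$ are non-increasing in $n$.

A policy is identified with its steady-state distribution. The set $\Pi_{\mathsf{AP}}$ of *admission policies* consists of the probability distributions $\pi$ on $\{0,1,2,\dots\}$ with
$$\lambda_{\mathsf H}\pi_n\le\pi_{n+1}\le\lambda\pi_n\qquad\text{for all } n\ge0. \tag{1}$$
In state $n$, the flow of low-need users who join is $\pi_{n+1}-\lambda_{\mathsf H}\pi_n$, and the flow of those who leave is $\lambda\pi_n-\pi_{n+1}$. Define
$$J(\pi)\triangleq\sum_{n\ge0}(\pi_{n+1}-\lambda_{\mathsf H}\pi_n)u_{\mathsf L}(n),\qquad L(\pi)\triangleq\sum_{n\ge0}(\lambda\pi_n-\pi_{n+1})u_{\mathsf L}(n).$$
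The *signaling mechanisms* are the policies whose recommendations to join and to leave are both obeyed:
$$\Pi_{\mathsf{SM}}\triangleq\{\pi\in\Pi_{\mathsf{AP}}: J(\pi)\ge0,\ L(\pi)\le0\}.$$
AIM state their theorems for these two sets.

Write $\mathbf E_\pi f=\sum_n\pi_nf(n)$. The two types have welfare
$$W_{\mathsf L}(\pi)=J(\pi),\qquad W_{\mathsf H}(\pi)=\lambda_{\mathsf H}\,\mathbf E_\pi u_{\mathsf H}.$$
Utilities are bounded above, so all these series have values in $[-\infty,\infty)$. We set $0\cdot(-\infty)=0$. One policy *Pareto-dominates* another if it is weakly better for both types and strictly better for one. A member of a class is *Pareto-efficient* in that class if no other member dominates it.

**Definition 1 (Threshold policies).** Let $x=k+a$, with $k\ge0$ an integer and $a\in[0,1]$. The policy $\tau^x$ admits low-need users with probability one in states below $k$, with probability $a$ in state $k$, and never in higher states. That is, $\tau^x_{n+1}=r_n\tau^x_n$, where $r_n$ equals $\lambda$, $\lambda_{\mathsf H}+a\lambda_{\mathsf L}$, and $\lambda_{\mathsf H}$ in the three cases.

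Let $m\ge1$ be the first state with $u_{\mathsf L}(m)<0$; this is AIM's $m_{\mathsf{fi}}$. The *full-information mechanism* is $\mathsf{fi}\triangleq\tau^m$, and we put
$$\mathcal T\triangleq\{\tau^x:0\le x\le m\}.$$
A policy in $\mathcal T$ admits low-need users only where $u_{\mathsf L}\ge0$. Under $\mathsf{fi}$ they leave at a positive rate, and only where $u_{\mathsf L}<0$. Hence
$$J\ge0\ \text{ on }\mathcal T,\qquad L(\mathsf{fi})<0,\qquad \mathsf{fi}\in\Pi_{\mathsf{SM}}. \tag{2}$$

Finally, the low-need *throughput* of a policy is
$$q(\pi)\triangleq\sum_{n\ge0}(\pi_{n+1}-\lambda_{\mathsf H}\pi_n)=1-\lambda_{\mathsf H}-\pi_0\ \ge0.$$
Normalization gives
$$\frac1{\tau_0^{k+a}}=\sum_{n=0}^k\lambda^n+\frac{\lambda^k(\lambda_{\mathsf H}+a\lambda_{\mathsf L})}{1-\lambda_{\mathsf H}}.$$
Thus, as $x$ runs from $0$ to $m$, the throughput $q(\tau^x)$ increases continuously and strictly from $0$ to $\bar q\triangleq q(\mathsf{fi})$. For $q\in[0,\bar q]$, we write $\tau[q]$ for the unique member of $\mathcal T$ with throughput $q$.

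## 3. Structural Characterization

A threshold distribution first decays as slowly as (1) allows, and then as quickly as (1) allows. So if it starts weakly above another distribution and later falls below it, it never gets back above. This gives our basic comparison. The proofs of the next three results are in Appendix A.

**Lemma 1 (Single crossing).** *Let $\tau\in\mathcal T$ and $\pi\in\Pi_{\mathsf{AP}}$ be distinct. Suppose that either*

1. *$\tau_0\ge\pi_0$ and $f$ is non-increasing on $\{0,1,2,\dots\}$, or*
2. *$\tau_0=\pi_0$ and $f$ is non-increasing on $\{1,2,\dots\}$.*

*Then $\mathbf E_\tau f\ge\mathbf E_\pi f$. The inequality is strict if $f$ is strictly decreasing on the stated range and $\mathbf E_\tau f$ is finite.*

The second case matters because $J$ and $-L$ turn out to be expectations of functions that are monotone everywhere except at the empty state. Matching throughputs removes that state from the comparison.

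**Proposition 1 (Threshold replacement).** *Let $\pi\in\Pi_{\mathsf{AP}}\setminus\mathcal T$ and $\hat\pi\triangleq\tau[\min\{q(\pi),\bar q\}]$. Then*
$$W_{\mathsf L}(\hat\pi)>W_{\mathsf L}(\pi)\qquad\text{and}\qquad W_{\mathsf H}(\hat\pi)\ge W_{\mathsf H}(\pi).$$
*If $q(\pi)\le\bar q$, then also $L(\hat\pi)\le L(\pi)$.*

The replacement therefore preserves obedience, which gives the main theorem.

**Theorem 1 (Threshold structure; AIM, Theorems 1 and 2).** *Let $\Pi$ be either $\Pi_{\mathsf{SM}}$ or $\Pi_{\mathsf{AP}}$. Every member of $\Pi\setminus\mathcal T$ is Pareto-dominated by a member of $\Pi\cap\mathcal T$. In particular, every Pareto-efficient member of $\Pi$ is a threshold policy whose threshold is at most the full-information threshold $m$.*

What remains is a problem in one variable. For $q\in[0,\bar q]$, write
$$w_i(q)\triangleq W_i(\tau[q]),\qquad \ell(q)\triangleq L(\tau[q]).$$
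Call the model *nondegenerate* if $\lambda_{\mathsf H}>0$ and $\sum_n\lambda_{\mathsf H}^nu_{\mathsf H}(n)>-\infty$. In that case $w_{\mathsf H}$ is finite. Otherwise $W_{\mathsf H}$ is identically $0$ or, since $\pi_n\ge\lambda_{\mathsf H}^n\pi_0$ and $\pi_0>0$, identically $-\infty$.

We also need the function
$$g(z)\triangleq(1-z)\sum_{n\ge0}z^nu_{\mathsf L}(n)=u_{\mathsf L}(0)-\sum_{n\ge1}z^n\big(u_{\mathsf L}(n-1)-u_{\mathsf L}(n)\big).$$
On $[0,1)$ it decreases continuously and strictly from $u_{\mathsf L}(0)>0$ toward $\lim_n u_{\mathsf L}(n)<0$. Following AIM, we denote its unique root by $\bar\Lambda_{\mathsf H}\in(0,1)$.

**Proposition 2 (The two frontiers).**

1. *The functions $w_{\mathsf L}$ and $-\ell$ are continuous and concave, and are affine between the throughputs of consecutive integer thresholds. In a nondegenerate model the same holds for $w_{\mathsf H}$, which is also strictly decreasing.*
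2. *There is $q_0\in[0,\bar q)$ such that $\tau[q]\in\Pi_{\mathsf{SM}}$ exactly when $q\ge q_0$. If $\lambda_{\mathsf H}\ge\bar\Lambda_{\mathsf H}$, then $q_0=0$. Otherwise $q_0>0$ and $\ell(q_0)=0$.*
3. *In a nondegenerate model, let $q^*$ be the smallest maximizer of $w_{\mathsf L}$. The Pareto-efficient admission policies are the $\tau[q]$ with $0\le q\le q^*$. The Pareto-efficient signaling mechanisms are the $\tau[q]$ with $q_0\le q\le\max\{q_0,q^*\}$.*

Concavity needs no computation, because a mixture of two threshold policies is itself a policy and Proposition 1 applies to it. The proof is in Appendix B.

## 4. Mechanism Comparisons

AIM's dichotomies can be read off the two intervals in Proposition 2. Let $\mathsf{ni}\in\Pi_{\mathsf{SM}}$ be the no-information equilibrium, in which low-need users join with the same probability $p^{\mathsf{ni}}$ in every state. The following theorem is proved in Appendix C.

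**Theorem 2 (Comparisons; AIM, Theorems 3–5).** *In a nondegenerate model, the following hold.*

1. *A signaling mechanism $\pi$ with $L(\pi)<0$ is Pareto-efficient in $\Pi_{\mathsf{SM}}$ exactly when it is Pareto-efficient in $\Pi_{\mathsf{AP}}$.*
2. *If $W_{\mathsf L}(\tau^m)>W_{\mathsf L}(\tau^{m-1})$, then $\mathsf{fi}$ is Pareto-efficient in $\Pi_{\mathsf{AP}}$. Otherwise a signaling mechanism dominates it.*
3. *If $p^{\mathsf{ni}}=0$, then $\mathsf{ni}$ is Pareto-efficient in $\Pi_{\mathsf{AP}}$. Otherwise a signaling mechanism dominates it.*

## 5. Achieving First-best

For $\theta\in[0,1]$, let $\mathsf{ap}(\theta)$ and $\mathsf{sm}(\theta)$ be the sets of Pareto-efficient maximizers of $\theta W_{\mathsf L}+(1-\theta)W_{\mathsf H}$ in $\Pi_{\mathsf{AP}}$ and $\Pi_{\mathsf{SM}}$, respectively. Requiring efficiency reproduces AIM's tie-breaking at $\theta\in\{0,1\}$.

**Theorem 3 (First-best; AIM, Theorem 6).**

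1. *If $\lambda_{\mathsf H}\ge\bar\Lambda_{\mathsf H}$, then $\mathsf{sm}(\theta)=\mathsf{ap}(\theta)$ for every $\theta\in[0,1]$.*
2. *If $\lambda_{\mathsf H}<\bar\Lambda_{\mathsf H}$, there is $\theta^*\in(0,1]$ such that $\mathsf{sm}(\theta)=\mathsf{ap}(\theta)$ for every $\theta>\theta^*$, while $\mathsf{sm}(\theta)$ is the same for all $\theta<\theta^*$.*

*In part 2, if the model is nondegenerate, let $A$ and $-B$ be the right slopes of $w_{\mathsf L}$ and $w_{\mathsf H}$ at $q_0$. Then one may take*
$$\theta^*=\frac{B}{B+\max\{A,0\}}, \tag{3}$$
*and $\mathsf{sm}(\theta)=\{\tau[q_0]\}$ for $\theta<\theta^*$.*

On $\mathcal T$, obedience is just the lower bound $q\ge q_0$. This bound costs nothing when weighted welfare is still rising at $q_0$, and it determines the optimum when weighted welfare is already falling there. Appendix D gives the details.

## 6. Conclusion

At a fixed low-need throughput up to $\bar q$, the threshold policy is best for both user types and for both obedience constraints. At higher throughputs, full information is a Pareto improvement. These two facts prove the threshold theorem, and they turn the comparison with the first-best into concave maximization over two nested intervals.

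## Appendix A. Proofs from Section 3

**Proof of Lemma 1.** The two distributions differ and both sum to one, so there is a first index $k$ with $\tau_k<\pi_k$. Since $\tau_0\ge\pi_0$, we have $k\ge1$, and
$$\tau_k<\pi_k\le\lambda\pi_{k-1}\le\lambda\tau_{k-1}.$$
The threshold of $\tau$ is therefore less than $k$. By (1), for every $n\ge k$,
$$\tau_n=\lambda_{\mathsf H}^{\,n-k}\tau_k\le\lambda_{\mathsf H}^{\,n-k}\pi_k\le\pi_n.$$
So $\tau_n\ge\pi_n$ for $n<k$, and $\tau_n\le\pi_n$ for $n\ge k$. It follows that
$$\tau_n\big(f(n)-f(k)\big)\ge\pi_n\big(f(n)-f(k)\big)\qquad\text{for all }n\ge0, \tag{4}$$
where in case 2 the two sides are equal at $n=0$. Summing gives $\mathbf E_\tau f\ge\mathbf E_\pi f$. Some $n<k$ has $\tau_n>\pi_n$, and (4) is strict at that $n$ if $f$ is strictly decreasing. This proves the last claim. ∎

**Proof of Proposition 1.** We have $q(\hat\pi)\le q(\pi)$, that is, $\hat\pi_0\ge\pi_0$. Lemma 1 with $f=u_{\mathsf H}$ gives $W_{\mathsf H}(\hat\pi)\ge W_{\mathsf H}(\pi)$. For the other claims there are two cases.

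*Case 1: $q(\pi)\le\bar q$.* Here $\hat\pi_0=\pi_0$. For $c\in[0,1]$, let $f_c(n)\triangleq u_{\mathsf L}(n-1)-c\,u_{\mathsf L}(n)$, with $u_{\mathsf L}(-1)\triangleq0$. Shifting the index of summation shows that every $\nu\in\Pi_{\mathsf{AP}}$ satisfies
$$J(\nu)=\mathbf E_\nu f_{\lambda_{\mathsf H}},\qquad -L(\nu)=\mathbf E_\nu f_\lambda. \tag{5}$$
The shift is valid even when $\lambda=1$. Indeed, in each identity the partial sums through $K$ differ by $\nu_{K+1}u_{\mathsf L}(K)$. This tends to zero, because $|u_{\mathsf L}(K)|=O(K)$ by Assumption 1, and $K\nu_K\to0$ for the non-increasing summable sequence $\nu$.

For $n\ge1$,
$$f_c(n)=\big(u_{\mathsf L}(n-1)-u_{\mathsf L}(n)\big)+(1-c)\,u_{\mathsf L}(n). \tag{6}$$
By Assumption 1 this is non-increasing in $n$, and strictly decreasing if $c<1$. Now $\lambda_{\mathsf H}<\lambda\le1$, and $J(\hat\pi)$ is a finite sum. Hence (5) and case 2 of Lemma 1 give $J(\hat\pi)>J(\pi)$ and $L(\hat\pi)\le L(\pi)$.

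*Case 2: $q(\pi)>\bar q$.* Here $\hat\pi=\mathsf{fi}$ and $\hat\pi_0>\pi_0$. By (1),
$$0\le\pi_{n+1}-\lambda_{\mathsf H}\pi_n\le\lambda_{\mathsf L}\pi_n\le\lambda_{\mathsf L}\lambda^n\pi_0.$$
Since $u_{\mathsf L}(n)\ge0$ exactly when $n<m$, and $u_{\mathsf L}(0)>0$,
$$W_{\mathsf L}(\pi)\le\lambda_{\mathsf L}\pi_0\sum_{n<m}\lambda^nu_{\mathsf L}(n)<\lambda_{\mathsf L}\hat\pi_0\sum_{n<m}\lambda^nu_{\mathsf L}(n)=W_{\mathsf L}(\hat\pi). \tag{7}$$
∎

**Proof of Theorem 1.** Let $\pi\in\Pi\setminus\mathcal T$. By Proposition 1, the policy $\hat\pi\in\mathcal T$ dominates $\pi$, which settles the case $\Pi=\Pi_{\mathsf{AP}}$. Suppose $\pi\in\Pi_{\mathsf{SM}}$. Then either $L(\hat\pi)\le L(\pi)\le0$ or $\hat\pi=\mathsf{fi}$. In both cases (2) gives $\hat\pi\in\Pi_{\mathsf{SM}}$. ∎

## Appendix B. Structural Results

**Proof of Proposition 2.** *Part 1.* Members of $\mathcal T$ have geometric tails and $|u_{\mathsf L}(n)|=O(n)$, so $w_{\mathsf L}$ and $\ell$ are finite. For $x\in[k,k+1]$, each ratio $\tau^x_n/\tau^x_0$ is affine in $x$. Hence $\tau^x$ is a convex combination of $\tau^k$ and $\tau^{k+1}$. Throughput, $W_{\mathsf L}$, $W_{\mathsf H}$, and $L$ are all affine in the distribution, so continuity and piecewise affinity follow.

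For $q,q'\in[0,\bar q]$ and $t\in[0,1]$, the mixture $\pi=t\,\tau[q]+(1-t)\,\tau[q']$ satisfies (1) and has throughput $q''=tq+(1-t)q'\le\bar q$. Either $\pi=\tau[q'']$ or Proposition 1 applies. In both cases,
$$w_{\mathsf L}(q'')\ge W_{\mathsf L}(\pi)=t\,w_{\mathsf L}(q)+(1-t)\,w_{\mathsf L}(q'),$$
and likewise for $w_{\mathsf H}$ and $-\ell$. In a nondegenerate model, the strict form of Lemma 1 with $f=u_{\mathsf H}$ shows that $w_{\mathsf H}$ is strictly decreasing.

*Part 2.* By (2), $\tau[q]\in\Pi_{\mathsf{SM}}$ exactly when $\ell(q)\le0$. The function $\ell$ is convex and continuous, with $\ell(\bar q)<0$. So $\{\ell\le0\}$ is an interval $[q_0,\bar q]$ with $q_0<\bar q$, and $\ell(q_0)=0$ if $q_0>0$. Since $\tau[0]_n=(1-\lambda_{\mathsf H})\lambda_{\mathsf H}^n$, we have $\ell(0)=\lambda_{\mathsf L}\,g(\lambda_{\mathsf H})$. Thus $q_0=0$ exactly when $\lambda_{\mathsf H}\ge\bar\Lambda_{\mathsf H}$.

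*Part 3.* By Theorem 1 and the transitivity of dominance, it suffices to compare members of $\mathcal T$ within each class. Since $w_{\mathsf H}$ is strictly decreasing, $\tau[q']$ dominates $\tau[q]$ exactly when $q'<q$ and $w_{\mathsf L}(q')\ge w_{\mathsf L}(q)$. By concavity, $w_{\mathsf L}$ is strictly increasing on $[0,q^*]$ and non-increasing afterwards. So such a $q'\ge0$ exists exactly when $q>q^*$, and such a $q'\ge q_0$ exists exactly when $q>\max\{q_0,q^*\}$. ∎

## Appendix C. Proofs from Section 4

**Proof of Theorem 2.** We use Proposition 2 throughout.

*Part 1.* Efficiency in $\Pi_{\mathsf{AP}}$ implies efficiency in the smaller class. Conversely, suppose $\pi$ is efficient in $\Pi_{\mathsf{SM}}$. Then $\pi=\tau[q]$ with $q_0\le q\le\max\{q_0,q^*\}$. Since $\ell(q)<0$, either $q=0$ or $q>q_0$. In both cases $q\le q^*$, so $\pi$ is efficient in $\Pi_{\mathsf{AP}}$.

*Part 2.* Since $q_0<\bar q$, efficiency of $\mathsf{fi}=\tau[\bar q]$ in either class is equivalent to $q^*=\bar q$. By concavity, this holds exactly when the last affine piece of $w_{\mathsf L}$ has positive slope, that is, when $W_{\mathsf L}(\tau^m)>W_{\mathsf L}(\tau^{m-1})$.

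*Part 3.* If $p^{\mathsf{ni}}=0$, then $\mathsf{ni}=\tau[0]$, which is efficient in $\Pi_{\mathsf{AP}}$. If $p^{\mathsf{ni}}>0$, low-need users join in state $m$ at a positive rate. Then $\mathsf{ni}\notin\mathcal T$, and Theorem 1 applies. ∎

## Appendix D. Proofs from Section 5

**Proof of Theorem 3.** Let $w_\theta\triangleq\theta w_{\mathsf L}+(1-\theta)w_{\mathsf H}$. By Theorem 1 and Proposition 2, $\mathsf{ap}(\theta)$ is found by maximizing $w_\theta$ over $[0,\bar q]$ and discarding any maximizer that another maximizer dominates. The set $\mathsf{sm}(\theta)$ is found in the same way over $[q_0,\bar q]$.

If $\lambda_{\mathsf H}\ge\bar\Lambda_{\mathsf H}$, then $q_0=0$ and the two problems coincide. This proves part 1.

Now let $\lambda_{\mathsf H}<\bar\Lambda_{\mathsf H}$. In a degenerate model $W_{\mathsf H}$ is constant. Then, for every $\theta$, the set $\mathsf{sm}(\theta)$ consists of the maximizers of $W_{\mathsf L}$ in $\Pi_{\mathsf{SM}}$, and $\theta^*=1$ works.

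In a nondegenerate model, the slopes $A$ and $-B$ exist because the functions are piecewise affine and $q_0<\bar q$. Also $B>0$, because $w_{\mathsf H}$ is strictly decreasing. So (3) defines a number $\theta^*\in(0,1]$. The concave function $w_\theta$ has right slope $\theta A-(1-\theta)B$ at $q_0$.

If $\theta<\theta^*$, this slope is negative. Then $q_0$ is the unique maximizer over $[q_0,\bar q]$, and $\mathsf{sm}(\theta)=\{\tau[q_0]\}$.

If $\theta>\theta^*$, this slope is positive. Then every maximizer over $[0,\bar q]$ exceeds $q_0$. The two problems therefore have the same maximizers, and $\mathsf{sm}(\theta)=\mathsf{ap}(\theta)$. ∎
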